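\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Ran}{Ran}\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Large deviations for free fermions]{Failure of the large deviation principle for free fermions in dimension at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of $N$ free fermions in dimension $d$ is known to satisfy a large deviation principle with speed $N^{1+1/d}$ when the occupied states are weighted polynomials, as in the harmonic trap or on the round sphere. We show that, for every $d\geq2$, this does not extend to general Schr\"odinger operators. The principle fails for a generic smooth potential on any compact real-analytic Riemannian manifold, and for a generic Schwartz perturbation of the harmonic trap. Even hole probabilities need not have an exponential rate. On the flat torus it already fails for real-analytic potentials, whereas entire potentials have no effect. The main ingredient is a lower bound for an explicitly solvable complex potential, which is carried over to real potentials by subharmonicity.
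\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The positions of non-interacting fermions in their ground state form a determinantal point process. For a few Hamiltonians this process is algebraic, and its large deviations are then described by pluripotential theory \cite{Be14}. The question addressed here is whether a large deviation principle holds for free fermions in general, or only because of this algebraic structure. A bounded potential is negligible compared with the Fermi energy and does not change the limiting density, so one might expect it not to change the large deviations either. We show that, in dimension at least two, an arbitrarily small smooth potential can destroy the large deviation principle altogether.

\subsection{Free fermions on a compact manifold}

Let $(X,g)$ be a compact connected Riemannian manifold of dimension $d$, without boundary, and let $H=-\Delta_g+V$ with $V$ smooth and real. Given $\lambda>0$, denote by $\Pi_\lambda$ the spectral projection of $H$ on $]-\infty,\lambda^2]$, by $N$ its rank and by $\psi_1,\dots,\psi_N$ an orthonormal basis of its range consisting of eigenfunctions. The \emph{free fermion process} is the probability measure on $X^N$ with density
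\[
\frac1{N!}\bigl|\det(\psi_i(x_j))\bigr|^2,
\]
and its \emph{empirical measure} is $\delta_N:=N^{-1}\sum_i\delta_{x_i}$. By Weyl's law $N\sim c_X\lambda^d$.

The laws of $\delta_N$ satisfy a \emph{large deviation principle (LDP)} with speed $\lambda N$, or equivalently with speed $N^{1+1/d}$, if there is a lower semi-continuous functional $I$ on the space of probability measures, with its weak topology, such that
\[
-\inf_{A^\circ}I\leq\liminf_{\lambda\to\infty}\frac{\log\mathbb P(\delta_N\in A)}{\lambda N}\leq\limsup_{\lambda\to\infty}\frac{\log\mathbb P(\delta_N\in A)}{\lambda N}\leq-\inf_{\bar A}I
\]
for all Borel sets $A$. For a bounded continuous function $f$ and a set $U\subset X$ put
\[
\F_\lambda(f):=\frac1{\lambda N}\log\E\,e^{\lambda\sum_if(x_i)},\qquad
\cH_\lambda(U):=\frac1{\lambda N}\log\mathbb P(\text{no particle in }U).
\]
By Varadhan's lemma \cite{DZ}, an LDP forces $\F_\lambda(f)$ to converge for every $f$.

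Given a coordinate cube $\Omega=\,]-\rho,\rho[^d$ and $0<r<1$, we consider the thin slab
\[
S_r:=\{x\in\Omega:\ |x_1|<\rho r\}
\]
and fix a smooth function $f_r$ with $1_{S_r}\leq f_r\leq1_{2S_r}$. Here $2S_r$ is the dilate of $S_r$, and from now on $x_1,\dots,x_d$ denote coordinates. A property is called \emph{generic} if it holds on a dense $G_\delta$ set.

\begin{thm}\label{thm:main}
Assume that $d\geq2$ and that the smooth metric $g$ is real-analytic near some point. Then there is a coordinate cube $\Omega\subset X$ with the following property. For every $a>0$ there are $c,C>0$ such that, for each sufficiently small $r$ and generic $V\in C^\infty(X)$, both quantities
\[
\G_\lambda:=\F_\lambda(af_r)\qquad\text{and}\qquad\G_\lambda:=\cH_\lambda(\Omega\setminus S_r)-\cH_\lambda(\Omega)
\]
satisfy
\begin{equation}\label{eq:main}
\liminf_{\lambda\to\infty}\G_\lambda\leq\frac C{\log(1/r)}<\frac c{(\log\log(1/r))^d}\leq\limsup_{\lambda\to\infty}\G_\lambda.
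\end{equation}
In particular, for generic $V$:
\begin{itemize}
\item the laws of $\delta_N$ do not satisfy an LDP with speed $N^{1+1/d}$;
\item at least one of the hole exponents $\cH_\lambda(\Omega)$ and $\cH_\lambda(\Omega\setminus S_r)$ has no limit.
\end{itemize}
\end{thm}

Since $a$ is arbitrary, the failure is detected by test functions of arbitrarily small supremum norm.

The mechanism is the following. Up to exponentially small errors, an analytic function of frequency $\lambda$ is described on $S_r$ by about $\lambda^{d-1}$ tangential modes, each carrying only about $\lambda/\log(1/r)$ normal derivatives. So at this precision the slab has room for about $N/\log(1/r)$ particles. A tiny oscillating potential scatters the occupied states into about $\log(1/r)$ new bands of tangential frequencies, and the information lost in the normal direction reappears in these bands. Such a potential can be designed for any one large value of $\lambda$, and a generic potential alternates between the two behaviours.

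\subsection{Application to the harmonic trap}

Let now $H=-\Delta+|x|^2+V$ on $\R^d$, where $V$ is a real Schwartz function. We fill the $N\sim\lambda^d/(2^dd!)$ states of energy at most $\lambda$, divide the positions by $\sqrt\lambda$, and define $\delta_N$, $\F_\lambda$ and $\cH_\lambda$ in terms of the rescaled positions. For $V=0$ the Slater determinant is a multivariate Vandermonde determinant with a Gaussian weight, and the LDP holds by \cite[Cor.~1.2]{Be14}.

\begin{thm}\label{thm:trap}
Let $d\geq2$. There is a cube $\Omega$ in the unit ball of $\R^d$ for which all the conclusions of Theorem \ref{thm:main} hold for generic $V$ in the real Schwartz space. Here $S_r$ and $2S_r$ are defined relative to the centre of $\Omega$.
\end{thm}

\subsection{Analytic and entire potentials}

On the flat torus $\T^d=(\R/2\pi\Z)^d$ we can locate the regularity at which the phenomenon disappears. For $\tau>0$ let $\mathcal A_\tau$ be the Banach space of real functions on $\T^d$ with
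\[
\|V\|_\tau:=\sum_{k\in\Z^d}|\hat V(k)|e^{\tau|k|}<\infty.
\]
A function on $\T^d$, or on the round sphere $S^d\subset\R^{d+1}$, is called \emph{entire} if it extends to an entire function on $\C^d$, respectively on $\C^{d+1}$.

\begin{thm}\label{thm:entire}
\begin{enumerate}
\item Let $X$ be $\T^d$ or $S^d$ and let $V$ be entire. Then, for every continuous $f$, the difference between $\F_\lambda(f)$ and its value for $V=0$ tends to zero. In particular, on $S^d$ the LDP holds, with a rate functional independent of $V$.
\item Let $X=\T^d$ with $d\geq2$ and let $\tau>0$. Then the LDP fails for generic $V\in\mathcal A_\tau$.
\end{enumerate}
\end{thm}

\subsection{Comparison with previous results}

\subsubsection{Large deviations}
For the one-dimensional harmonic trap the LDP is the theorem of Ben Arous and Guionnet \cite{BG}. In higher dimensions the closest result is that of Berman \cite{Be14}, building on \cite{BB}. It gives an LDP for Slater determinants of holomorphic sections, including polynomials on $\R^d$ and on $S^d$, with a rate functional expressed by the Monge--Amp\`ere energy.

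For general semiclassical Schr\"odinger operators, Deleporte and Lambert \cite{DL} proved a law of large numbers with exponential bounds of speed $N$, central limit theorems, and universality of the local statistics. Gouraud, Le Doussal and Schehr \cite{GLS} single out the hole probability of a general trap in dimension $d>1$ as an outstanding question. For central potentials they put forward a large deviation form of speed $N^{1+1/d}$ for macroscopic spherical holes, and they compute it in the harmonic case. As far as we know, it was not known whether an LDP, or a hole exponent, exists for general potentials. Theorems \ref{thm:main} and \ref{thm:trap} answer both questions in the negative. They do not contradict \cite{GLS}, since neither our potentials nor our holes are radial.

\subsubsection{Complex potentials and subharmonicity}
The solvability of complex potentials with one-sided Fourier spectrum goes back to Gasymov \cite{Ga}; see also \cite{GU,Ch06}. It is also a well-established principle that subharmonicity spreads a lower bound from a single point. It was used by Herman \cite{He} for Lyapunov exponents, by Christiansen \cite{Ch05} for resonances of generic potentials (see also \cite{BN}), and by Berman \cite{Be17} for large deviations, with the particle positions as variables. Our upper bound is a variant of the holomorphic extension of eigenfunctions in \cite{DF}, with the extra variable used for sums of eigenfunctions in \cite{JL}. The new point is Proposition \ref{prop:model}, where the restriction to a thin slab is inverted by means of Vandermonde and Cauchy matrices.

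\subsubsection*{Organization}
Section \ref{sec:two} contains the inequality which transports singular values in a holomorphic family. The complex potential is constructed in Section \ref{sec:model}. In Section \ref{sec:slab} we prove upper and lower bounds for spectral projections restricted to thin slabs, and in Section \ref{sec:proofs} we deduce the three theorems. Section \ref{sec:outlook} states what remains open.

\section{A two-constants inequality for singular values}\label{sec:two}

\subsection{Setup}
For a compact operator $T$ with singular values $s_1\geq s_2\geq\dots$ put
\[
\nu(T,\sigma):=\#\{j:\ s_j>\sigma\}.
\]
This is the maximal dimension of a subspace on which $\|Tu\|>\sigma\|u\|$ for $u\neq0$. We will use the standard relations
\begin{equation}\label{eq:kyfan}
\nu(T+T',\sigma+\sigma')\leq\nu(T,\sigma)+\nu(T',\sigma'),\qquad\|\Lambda^mT\|=s_1\cdots s_m,
\end{equation}
where $\Lambda^mT$ is the $m$th exterior power.

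\subsection{Statement and proof of the inequality}

\begin{prop}\label{prop:transfer}
For every compact segment $I\subset\C$ of positive length there is $R_I$, with $I\subset\{|z|<R_I\}$, such that the following holds. If $T(z)$ is a holomorphic family of compact operators near $\{|z|\leq R_I\}$, with $\|T(z)\|\leq K$ on this disc, and if $\sigma>0$, then for some $z\in I$
\[
\nu\bigl(T(z),K(\sigma/K)^4\bigr)\geq\tfrac12\,\nu(T(0),\sigma).
\]
\end{prop}

\begin{proof}
Let $g_I$ be the Green function of the complement of $I$ with pole at infinity. Choose $R_I$ so large that $g_*:=\min_{|z|=R_I}g_I>2g_I(0)$. We may assume that $m:=\nu(T(0),\sigma)\geq1$. The function
\[
u(z):=\frac1m\log\|\Lambda^m(T(z)/K)\|
\]
is subharmonic and non-positive on the disc, and $u(0)>\log(\sigma/K)$.

Let $M\leq0$ be any real number with $u\leq M$ on $I$. The function $M(1-g_I/g_*)$ is harmonic off $I$, equals $M$ on $I$ and is non-negative on $|z|=R_I$. By the maximum principle it dominates $u$, so $u(0)\leq M/2$. Hence $u(z)\geq2u(0)$ at a point $z$ where $u|_I$ is maximal. At this point
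\[
(\sigma/K)^{2m}<\prod_{j\leq m}\frac{s_j}K\leq\Bigl(\frac{s_{\lceil m/2\rceil}}K\Bigr)^{m/2},
\]
which gives $s_{\lceil m/2\rceil}>K(\sigma/K)^4$.
\end{proof}

We will apply the proposition to the semigroups of operators
\[
P=-\dv(G\nabla)+q\quad\text{on }L^2(\T^d),
\]
where the complex matrix $G$ satisfies $\|G-\mathrm{Id}\|\leq1/2$ and $q$ is a bounded complex function. Such an operator is defined by a closed sectorial form on $H^1(\T^d)$. For $t>0$ the operator $e^{-tP}$ is compact and
\begin{equation}\label{eq:accretive}
\|e^{-tP}\|\leq e^{t\|q\|_\infty}.
\end{equation}
If $G$ and $q$ depend holomorphically on a parameter, then so does $e^{-tP}$ \cite[Section VII.4 and Theorem IX.2.6]{Ka}.

\section{A solvable complex potential}\label{sec:model}

\subsection{Statement}
Let $d\geq2$. We identify $\T^d$ with $[-\pi,\pi[^d$ and write $e_\xi(x)=e^{i\xi\cdot x}$ and
\[
B_r:=\{|x_1|<r,\ |x_j|<1/2\text{ for }j\geq2\}\subset\T^d.
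\]

\begin{prop}\label{prop:model}
There is $Q_0=Q_0(d)\geq2$ with the following property. Let $Q\geq Q_0$ be an integer and $n$ a positive multiple of $Q$. Let $0<r\leq e^{-Q}$, $0<\delta\leq1/n$ and $t>0$. Then there is a sum $W$ of $n$ exponentials $e_k$, with frequencies $|k|\leq4Qn$ and coefficients of modulus $\delta$, such that
\[
\nu\bigl(1_{B_r}e^{-t(-\Delta+W)},\sigma\bigr)\geq(n/7)^d,\qquad\sigma:=\delta\,r^{n/Q}\,Q^{-7n}e^{-dtn^2}.
\]
\end{prop}

What matters is that $r$ appears with the exponent $n/Q$ rather than $n$.

\subsection{Proof of Proposition \ref{prop:model}}
In this proof $C$ denotes absolute constants. Write $n=QJ$ and split $\{1,\dots,n\}$ into consecutive blocks $I_1,\dots,I_Q$ of length $J$. Set
\[
k_l:=2n-l,\qquad m_q:=(2Q+q)n,\qquad W:=\delta\sum_{q=1}^Q\sum_{l\in I_q}e^{i(k_lx_1+m_qx_2)}.
\]
Then $n\leq k_l<2n$, $5n\leq m_q\leq3Qn$ and $\|W\|_\infty\leq1$.

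\subsubsection{The eigenfunctions}
Let $\xi=(\xi_1,\xi_2,\xi'')\in\{0,\dots,n-1\}^d$. Denote by $L_\xi$ the closed span of the $e_\zeta$ with $\zeta_2\geq5n$ and $\zeta''=\xi''$. Multiplication by $W$ preserves $L_\xi$ and maps $e_\xi$ into it. On $L_\xi$ the operator $-\Delta-|\xi|^2$ is at least $23n^2$; let $R_\xi$ be its inverse there. The series
\[
\psi_\xi:=\sum_{p\geq0}(-R_\xi W)^pe_\xi
\]
converges in $H^2$, and
\[
(-\Delta+W)\psi_\xi=|\xi|^2\psi_\xi,\qquad\|\psi_\xi\|\leq2\|e_\xi\|.
\]

We consider $v=\sum_\xi c_\xi\psi_\xi$, where the coefficients satisfy
\begin{equation}\label{eq:moments}
\sum_{j=0}^{n-1}c_{(j,\eta,\xi'')}\,j^s=0\qquad(0\leq s<J)
\end{equation}
for all $\eta,\xi''$. These coefficients form a space of dimension $n^{d-1}(n-J)\geq n^d/2$. We claim that
\begin{equation}\label{eq:claim}
\|v\|_{L^2(\{|x_1|<r\})}\geq\delta\,r^JQ^{-6n}\|c\|_{\ell^2}.
\end{equation}

Fix $\eta$ and $\xi''$, and write $c_j=c_{(j,\eta,\xi'')}$ and $|c|^2=\sum_j|c_j|^2$. Let $v_q(x_1)$ be the Fourier coefficient of $v$, in the variables $x_2,\dots,x_d$, at the frequency $(\eta+m_q,\xi'')$. These frequencies are distinct for distinct $(q,\eta,\xi'')$. By Bessel's inequality it is therefore enough to prove that
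\begin{equation}\label{eq:claim2}
\max_q\|v_q\|_{L^2(-r,r)}\geq\delta\,r^JQ^{-6n}|c|.
\end{equation}
In the series for $\psi_\xi$, the term $p=0$ has second frequency less than $n$, and the terms $p\geq2$ have second frequency at least $2m_1>m_Q+n$. So only $p=1$ contributes to $v_q$, and we obtain the exact formula
\begin{equation}\label{eq:vq}
v_q(x_1)=-\delta\sum_{l\in I_q}\sum_{j=0}^{n-1}\frac{c_j\,e^{i(j+k_l)x_1}}{2k_l(j+p_l)},\qquad
p_l:=\frac{k_l}2+\frac{m_q^2+2m_q\eta}{2k_l}\quad(l\in I_q).
\end{equation}
When $l$ increases by one, $k_l$ decreases by one and $M=m_q^2+2m_q\eta\geq25n^2$ does not decrease. The derivative of $k/2+M/(2k)$ with respect to $k$ is less than $-1$ for $0<k\leq2n$. Hence
\begin{equation}\label{eq:poles}
p_{l+1}\geq p_l+1\quad(1\leq l<n),\qquad5n\leq p_l\leq7Q^2n.
\end{equation}

\subsubsection{From the slab to the derivatives at the origin}
Put
\[
Y:=\max_q\|v_q\|_{L^2(-r,r)}+\delta|c|(9r)^n.
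\]
The frequencies in \eqref{eq:vq} are at most $3n$, and the moduli of the coefficients sum to at most $\delta|c|$. Thus on $]-r,r[$ the function $v_q$ differs from its Taylor polynomial of degree $n-1$ by at most $\delta|c|(3nr)^n/n!\leq\delta|c|(9r)^n$. This polynomial therefore has norm at most $Y$ in $L^2(-r,r)$.

The coefficients of a polynomial of degree less than $n$ are bounded by $C^n$ times its norm in $L^2(-1,1)$, as one sees by expanding in Legendre polynomials. After rescaling, and since $s!\leq n^s$, we get
\begin{equation}\label{eq:jets}
|v_q^{(s)}(0)|\leq n^sC^nr^{-J}Y\qquad(0\leq s<J).
\end{equation}

\subsubsection{Inverting a Vandermonde matrix}
Set $F(p):=\sum_jc_j/(j+p)$ and $w_l:=k_l-p_l$. As a function of $j$, the quotient $((j+k_l)^s-w_l^s)/(j+p_l)$ is a polynomial of degree less than $s$. So \eqref{eq:moments} and \eqref{eq:vq} give
\begin{equation}\label{eq:vandermonde}
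(-i)^sv_q^{(s)}(0)=-\delta\sum_{l\in I_q}w_l^s\,\frac{F(p_l)}{2k_l}\qquad(0\leq s<J).
\end{equation}
We will repeatedly use that if $y_1,\dots,y_m$ are real numbers with mutual distances at least one, then
\begin{equation}\label{eq:separated}
\prod_{l'\neq l}|y_l-y_{l'}|\geq2^{1-m}(m-1)!.
\end{equation}
By \eqref{eq:poles} the $w_l$ are such numbers, and $|w_l|\leq7Q^2n$. Let $\sum_sb_sw^s$ be the Lagrange polynomial which equals $1$ at $w_l$ and $0$ at the other nodes of the block $I_q$. Since $n^{J-1}/(J-1)!\leq e^n$ and $2J\leq n$,
\[
\sum_s|b_s|n^s\leq\frac{(16Q^2n)^{J-1}}{(J-1)!}\leq(4eQ)^n.
\]
Multiplying \eqref{eq:vandermonde} by $b_s$, summing over $s$ and using \eqref{eq:jets} yields
\begin{equation}\label{eq:F}
\delta|F(p_l)|\leq(CQ)^nr^{-J}Y\qquad(1\leq l\leq n).
\end{equation}

\subsubsection{Inverting a Cauchy matrix}
We now use all the blocks together. The function $\tilde F(p):=F(p)\prod_j(p+j)$ is a polynomial of degree less than $n$, and
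\[
|\tilde F(p_l)|\leq(8Q^2n)^n|F(p_l)|,\qquad\tilde F(-j)=c_j\prod_{j'\neq j}(j'-j).
\]
By \eqref{eq:poles} and \eqref{eq:separated}, the Lagrange polynomials for the nodes $p_1,\dots,p_n$ have modulus at most $(16eQ^2)^n$ at each point $-j$. Interpolating $\tilde F$ and using \eqref{eq:separated} once more, we find that $|c|\leq(CQ^4)^n\max_l|F(p_l)|$. Together with \eqref{eq:F} this gives
\[
\delta|c|\leq(CQ^5)^nr^{-J}\Bigl(\max_q\|v_q\|_{L^2(-r,r)}+\delta|c|(9r)^n\Bigr).
\]
Since $r^{n-J}\leq e^{-(Q-1)n}$, the last term can be absorbed by the left hand side when $Q_0$ is large. This proves \eqref{eq:claim2}, and hence \eqref{eq:claim}.

\subsubsection{End of the proof}
We have $v=e^{-t(-\Delta+W)}w$, where
\[
w:=\sum_\xi c_\xi e^{t|\xi|^2}\psi_\xi,\qquad\|w\|\leq2(2\pi n)^{d/2}e^{dtn^2}\|c\|_{\ell^2}.
\]
For $Q_0$ large, \eqref{eq:claim} thus gives
\[
\nu\bigl(1_{\{|x_1|<r\}}e^{-t(-\Delta+W)},7^{d-1}\sigma\bigr)\geq n^d/2.
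\]
Partition $\{|x_1|<r\}$ into $7^{d-1}$ boxes, each contained in a translate of $B_r$. By \eqref{eq:kyfan}, one of them carries at least $(n/7)^d$ singular values larger than $\sigma$. Translating $W$ accordingly only changes the phases of its coefficients. \qed

\section{Spectral projections on thin slabs}\label{sec:slab}

\subsection{Setup}\label{sub:setup}
In this section $(X,g)$ is a complete connected Riemannian manifold of dimension $d\geq2$, and $H=-\Delta_g+V$ is assumed to have discrete spectrum. Let $D$ be the unit polydisc in $\C^d$. We fix a chart containing $[-1,1]^d$ in which $\det g=1$, and in which $G:=g^{-1}$ extends holomorphically to $D$ with
\[
G(0)=\mathrm{Id},\qquad\|G-\mathrm{Id}\|\leq1/2\quad\text{on }D.
\]
In this chart the volume form is Lebesgue measure and $H=-\dv(G\nabla)+V$.

Let $R\geq2$ be the larger of the radii in Proposition \ref{prop:transfer} for the segments $[1,2]$ and $[0,1]-i$, and put $c_0:=1/(200R^2)$.

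\begin{defn}
A smooth real potential $V$ is \emph{$\lambda$-admissible} if $V\geq-c_0\lambda^2$ on $X$ and its restriction to $]-1,1[^d$ extends holomorphically to $D$, with $|V|\leq c_0\lambda^2$ there.
\end{defn}

All estimates in this section, including the meaning of ``$\lambda$ large'', are uniform over $\lambda$-admissible potentials.

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
There are $\rho\in\,]0,1/8[$ and $C_1>0$, depending only on $d$, such that the following holds with $\Omega=\,]-\rho,\rho[^d$. Let $b>0$ and $0<r<1$, let $\lambda$ be large and let $V$ be $\lambda$-admissible. Then
\begin{equation}\label{eq:rank}
\nu(1_{2S_r}\Pi_\lambda,e^{-b\lambda})\leq\frac{C_b\lambda^d}{\log(1/r)},
\end{equation}
where $C_b$ depends only on $b$ and $d$. Moreover,
\begin{equation}\label{eq:observe}
\|u\|_{L^2(X\setminus\Omega)}\geq e^{-C_1\lambda}\|u\|\qquad(u\in\Ran\Pi_\lambda).
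\end{equation}
\end{prop}

\begin{proof}
Let $u=\sum a_j\psi_j\in\Ran\Pi_\lambda$ have norm one. The corresponding eigenvalues $E_j$ lie in $[-\lambda^2,\lambda^2]$. On $]-1,1[^{d+2}$ the function
\[
U(x,s,y):=\cos(\lambda y)\sum_ja_j\cosh\bigl(s\sqrt{E_j+\lambda^2}\bigr)\psi_j(x)
\]
has $L^2$ norm at most $2e^{2\lambda}$ and solves
\[
\dv_x(G\nabla_xU)+\partial_s^2U+(1+V/\lambda^2)\,\partial_y^2U=0.
\]
The ellipticity constant of this equation, and the bounds on the holomorphic extensions of its coefficients, do not depend on $V$ or $\lambda$. The interior analyticity estimates for elliptic equations \cite{MN} thus give
\[
|\partial^\alpha U|\leq C^{|\alpha|+1}\alpha!\,\|U\|_{L^2}\quad\text{on }]-1/2,1/2[^{d+2},
\]
with $C=C(d)$. So, for some $\rho=\rho(d)$, the function $u$ is given on $4\Omega$ by a power series
\begin{equation}\label{eq:taylor}
u=\sum_\alpha u_\alpha x^\alpha,\qquad|u_\alpha|\leq Ce^{2\lambda}(4\rho)^{-|\alpha|}.
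\end{equation}

On $2S_r$ we have $|u_\alpha x^\alpha|\leq Ce^{2\lambda}r^{\alpha_1}2^{-|\alpha|}$. The terms with
\[
\alpha_1>\frac{(b+3)\lambda}{\log(1/r)}\qquad\text{or}\qquad|\alpha|>3(b+3)\lambda
\]
therefore contribute $O(e^{-(b+1)\lambda})$ in total. For large $\lambda$ the remaining monomials number at most $C_b\lambda^d/\log(1/r)$. This proves \eqref{eq:rank}.

By \eqref{eq:taylor}, $u$ is holomorphic and $O(e^{2\lambda})$ on the polydisc of radius $3\rho$. Propagation of smallness for analytic functions (see for example \cite{Ve}) gives
\[
\|u\|_{L^2(\Omega)}\leq Ce^{2(1-\theta)\lambda}\|u\|_{L^2(2\Omega\setminus\Omega)}^\theta,
\]
where $C$ and $\theta\in\,]0,1[$ depend only on $d$. Since $\|u\|=1$, this implies \eqref{eq:observe}.
\end{proof}

\subsection{The lower bound}
We keep the cube $\Omega$ of Proposition \ref{prop:upper} and set $\epsilon:=\min(\rho/4,1/(8R))\leq1/16$.

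\begin{prop}\label{prop:lower}
For every $b\in\,]0,\epsilon^2]$ there is $c_b>0$ such that the following holds for $0<r\leq r_0(d)$. Let $\lambda$ be large and let $V$ be $\lambda$-admissible. Then there are a real function $\tilde W\in C_c^\infty(]-1,1[^d)$ and a subspace $F$ of the range of the spectral projection $\tilde\Pi_\lambda$ of $H+\tilde W$ such that
\[
\dim F\geq\frac{c_b\lambda^d}{(\log\log(1/r))^d}
\]
and, for all $u\in F$,
\begin{equation}\label{eq:lower}
\|u\|_{L^2(S_r)}\geq e^{-b\lambda}\|u\|,\qquad\|u\|_{L^2(S_r)}\geq e^{b\lambda}\|u\|_{L^2(X\setminus\Omega)}.
\end{equation}
Moreover, $\|\tilde W\|_{C^k}=O(e^{-c'\lambda})$ for every $k$, with $c'=c'(b,r)>0$.
\end{prop}

\begin{proof}
\emph{Step 1: the complex model.} Put
\[
\gamma:=b\lambda,\qquad t:=\frac{\gamma}{\epsilon^2\lambda^2}\leq\frac1\lambda,\qquad K:=e^{\gamma/100},\qquad Q:=\lceil\log(1/r)\rceil.
\]
Let $n$ be the largest multiple of $Q$ not exceeding $\gamma/(800\log Q)$. We take $r_0$ so small that $Q\geq\max(Q_0,e^{d+2})$. Apply Proposition \ref{prop:model} with $\delta=e^{-n}$ and with the box $B:=B_{e^{-Q}}$. Since $tn\leq1$, its threshold satisfies $\sigma\geq Q^{-8n}\geq K^{-1}$. We obtain $W=W_1+iW_2$, with $W_1,W_2$ real, such that
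\[
\nu\bigl(1_Be^{-t(-\Delta+W)},K^{-1}\bigr)\geq(n/7)^d.
\]

\emph{Step 2: deformation to real coefficients.} Fix $\chi\in C_c^\infty(]-3,3[^d)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-2,2]^d$. Consider on $\T^d$ the operators
\begin{align*}
P(z,\zeta):={}&-\dv\Bigl(\bigl(\mathrm{Id}+\chi(x)(G(\epsilon zx)-\mathrm{Id})\bigr)\nabla\Bigr)\\
&+\chi(x)(\epsilon z)^2V(\epsilon zx)+W_1+\zeta W_2.
\end{align*}
They are holomorphic near $\{|z|\leq R,\ |\zeta-i|\leq R\}$, and $P(0,i)=-\Delta+W$. On this set the potential is bounded by $\epsilon^2\lambda^2/200+R+2$. By \eqref{eq:accretive}, $\|e^{-tP(z,\zeta)}\|\leq K$ for large $\lambda$.

Apply Proposition \ref{prop:transfer} first in the variable $\zeta-i$, with $z=0$, and then in the variable $z$. We obtain \emph{real} parameters $\zeta\in[0,1]$ and $z\in[1,2]$ such that $P:=P(z,\zeta)$ satisfies
\begin{equation}\label{eq:realmodel}
\nu(1_Be^{-tP},K^{-31})\geq\tfrac14(n/7)^d.
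\end{equation}

\emph{Step 3: passage to $X$.} Put $h:=\epsilon z\in[\epsilon,2\epsilon]$ and
\[
\tilde W(x):=h^{-2}\bigl(\chi\cdot(W_1+\zeta W_2)\bigr)(x/h),\qquad A:=h^2(H+\tilde W).
\]
Then $\|\tilde W\|_{C^k}=O(n(Qn)^ke^{-n})$, as required. In the coordinate $x/h$ the operator $A$ coincides with $P$ on $]-2,2[^d$. We use the corresponding unitary dilation to identify functions on this cube in $\T^d$ and in $X$. As subsets of $X$, the cube lies in $\Omega$ and the box $B$ lies in $S_r$.

For large $\lambda$, both $A$ and $P$ are self-adjoint and bounded from below by $-\beta^2$, where $\beta^2:=\epsilon^2\lambda^2/100$. Note that $e^{t\beta^2}=K$. As in \cite{CGT} we write
\begin{equation}\label{eq:wave}
e^{-t'A}=\frac1{\sqrt{4\pi t'}}\int_\R e^{-s^2/4t'}\cos(s\sqrt A)\,ds,\qquad\|\cos(s\sqrt A)\|\leq e^{\beta|s|},
\end{equation}
and similarly for $P$. Let $t'\in\{t,2t\}$. We have $\beta|s|\leq s^2/(8t')+2t'\beta^2$ and $1/(32t)\geq8\gamma$. Hence the part $|s|>1$ of the integral has norm at most
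\begin{equation}\label{eq:tail}
2e^{2t'\beta^2-1/(16t')}\leq2K^4e^{-8\gamma}\leq e^{-2\gamma}.
\end{equation}
In the cube, waves travel with speed at most $\sqrt{3/2}$. So if $\phi\in L^2(B)$ and $|s|\leq1$, then $\cos(s\sqrt A)\phi$ and $\cos(s\sqrt P)\phi$ are supported in $]-2,2[^d$ and coincide.

It follows that the singular values of $e^{-tA}1_B$ and $e^{-tP}1_B$ differ by at most $2e^{-2\gamma}$. Since $K^{-31}=e^{-0.31\gamma}$, we deduce from \eqref{eq:realmodel}, after taking adjoints, that there is a subspace $\Phi\subset L^2(B)$ with
\[
\dim\Phi\geq\tfrac14(n/7)^d,\qquad\|e^{-tA}\phi\|\geq e^{-\gamma/3}\|\phi\|\quad(\phi\in\Phi).
\]

\emph{Step 4: the spectral cut-off.} For a unit vector $\phi\in\Phi$ put $u:=\tilde\Pi_\lambda e^{-2tA}\phi$. Then $\|u\|\leq K^2$, and
\[
\|u-e^{-2tA}\phi\|\leq e^{-2th^2\lambda^2}\leq e^{-2\gamma}.
\]
Consequently
\[
\|u\|_{L^2(S_r)}\geq|\langle u,\phi\rangle|\geq\|e^{-tA}\phi\|^2-e^{-2\gamma}\geq e^{-3\gamma/4}.
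\]
On the other hand, \eqref{eq:wave} and \eqref{eq:tail} with $t'=2t$, together with the support property, give $\|u\|_{L^2(X\setminus\Omega)}\leq2e^{-2\gamma}$. Thus the map $\phi\mapsto u$ is injective, and for large $\lambda$ its image $F$ satisfies \eqref{eq:lower}. The bound on $\dim F$ follows from $n\sim b\lambda/(800\log Q)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Preliminaries on determinants}
For a bounded function $w\geq0$, Andr\'eief's identity says that the expectation of the product of the values of $w$ at the $N$ particles is $\det(\Pi_\lambda w\Pi_\lambda)$, where the determinant is taken on $\Ran\Pi_\lambda$.

\begin{lem}\label{lem:det}
Let $S\subset X$ be measurable and $a>0$.
\begin{enumerate}
\item If $f\geq a1_S$, then $\F_\lambda(f)\geq\frac a{2N}\,\nu(1_S\Pi_\lambda,e^{-a\lambda/4})$.
\item If $f\leq a1_S$, then $\F_\lambda(f)\leq\frac aN\,\nu(1_S\Pi_\lambda,e^{-a\lambda/2})+\frac{\log2}\lambda$.
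\end{enumerate}
\end{lem}

\begin{proof}
For $w=e^{a\lambda1_S}$ the determinant is $\prod_{j\leq N}(1+(e^{a\lambda}-1)s_j^2)$, where $s_j\in[0,1]$ are the singular values of $1_S\Pi_\lambda$. Each factor lies between $\max(1,e^{a\lambda}s_j^2)$ and twice this number.
\end{proof}

For the hole probabilities, consider on $\Ran\Pi_\lambda$ the operators
\[
A_0:=\Pi_\lambda1_{X\setminus\Omega}\Pi_\lambda,\qquad A_1:=\Pi_\lambda1_{S_r}\Pi_\lambda.
\]
The operator $A_0$ is positive definite. Indeed, if $u\in\Ran\Pi_\lambda$ vanishes on an open set, then so does each of its components in the eigenspaces, as one sees by applying polynomials in $H$. These components vanish identically by unique continuation \cite{Ar}. Andr\'eief's identity now gives
\begin{equation}\label{eq:hole}
\cH_\lambda(\Omega\setminus S_r)-\cH_\lambda(\Omega)=\frac1{\lambda N}\log\det\bigl(1+A_0^{-1/2}A_1A_0^{-1/2}\bigr).
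\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Choose coordinates in which $g$ is analytic and $g(0)=\mathrm{Id}$. Replacing $x_1$ by $\int_0^{x_1}\sqrt{\det g}\,dx_1$ makes $\det g=1$ and does not change $g(0)$. After dilating the coordinates and multiplying $g$ by a constant we are in the setting of Section \ref{sub:setup}. This only rescales $V$, $\lambda$ and $a$ by constants. Let $\Omega$ be the cube of Proposition \ref{prop:upper}, and let $\G_\lambda(V)$ denote either of the two quantities in the theorem.

Let $\mathcal D\subset C^\infty(X)$ be the dense set of potentials which are polynomials on $]-1,1[^d$. Each $V_0\in\mathcal D$ is $\lambda$-admissible for all large $\lambda$. Recall also that Weyl's law $N\sim c_X\lambda^d$ is uniform over bounded sets of potentials, with $c_X$ independent of the potential.

\subsubsection*{Small values}
We claim that there is $C$, independent of $V_0\in\mathcal D$ and of $r$, such that
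\begin{equation}\label{eq:small}
\G_\lambda(V_0)<\frac C{\log(1/r)}\qquad\text{for all large }\lambda.
\end{equation}
For $\F_\lambda(af_r)$ this follows from Lemma \ref{lem:det} and \eqref{eq:rank} with $b=a/2$. For the hole probabilities, \eqref{eq:observe} says that $A_0\geq e^{-2C_1\lambda}$. So the logarithm in \eqref{eq:hole} is at most
\[
\sum_{j\leq N}\log\bigl(1+e^{2C_1\lambda}s_j(1_{S_r}\Pi_\lambda)^2\bigr)\leq N\log2+2C_1\lambda\,\nu(1_{S_r}\Pi_\lambda,e^{-C_1\lambda}),
\]
and \eqref{eq:rank} applies again.

\subsubsection*{Large values}
Apply Proposition \ref{prop:lower} to $V_0\in\mathcal D$ with $b=\min(\epsilon^2,a/5)$. It gives potentials $\tilde W_\lambda$ tending to zero in $C^\infty(X)$ as $\lambda\to\infty$. We claim that there is $c>0$, independent of $V_0$ and $r$, such that
\begin{equation}\label{eq:large}
\G_\lambda(V_0+\tilde W_\lambda)>\frac c{(\log\log(1/r))^d}\qquad\text{for all large }\lambda.
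\end{equation}
Indeed, the first inequality in \eqref{eq:lower} and Lemma \ref{lem:det} give $\F_\lambda(af_r)\geq a\dim F/(2N)$. By the second inequality and the min-max principle, $A_0^{-1/2}A_1A_0^{-1/2}$ has at least $\dim F$ eigenvalues not smaller than $e^{2b\lambda}$. So \eqref{eq:hole} is at least $2b\dim F/N$.

\subsubsection*{The Baire argument}
For an integer $j$ let $\mathcal U_j^-$ be the set of all $V$ such that $\G_\lambda(V)<C/\log(1/r)$ for some $\lambda>j$. Let $\mathcal U_j^+$ be the set of all $V$ such that $\G_\lambda(V)>c/(\log\log(1/r))^d$ for some $\lambda>j$. By \eqref{eq:small} and \eqref{eq:large} these sets are dense.

They are also open. Increasing $\lambda$ slightly leaves $\Pi_\lambda$ unchanged and preserves a strict inequality, so we may assume that $\lambda^2$ is not an eigenvalue. Then $\Pi_\lambda$, and hence $\G_\lambda$, depends continuously on the potential near $V$.

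By Baire's theorem $\bigcap_j(\mathcal U_j^-\cap\mathcal U_j^+)$ is a dense $G_\delta$ set. The two outer inequalities in \eqref{eq:main} hold on it, and the middle one holds when $r$ is small. In particular $\F_\lambda(af_r)$ has no limit, which excludes an LDP by Varadhan's lemma. \qed

\subsection{Proof of Theorem \ref{thm:trap}}
Let $y_0=(2,0,\dots,0)$ and fix $\kappa>0$ with $(d+8)\kappa^2\leq c_0$. In the coordinate $y$ defined by $x=\kappa\sqrt\lambda\,(y_0+y)$ we have
\[
\kappa^2\lambda H=-\Delta_y+\kappa^4\lambda^2|y_0+y|^2+\kappa^2\lambda\,V\bigl(\kappa\sqrt\lambda(y_0+y)\bigr).
\]
The occupied states are those on which this operator is at most $(\kappa\lambda)^2$. The coordinate $y$ is a fixed affine function of the rescaled position $x/\sqrt\lambda$, and we take $\Omega=\,]-\rho,\rho[^d$ in this coordinate.

Let $V_0$ belong to $C_c^\infty(\R^d)$, which is dense in the Schwartz space. For large $\lambda$ the last term above vanishes on $]-1,1[^d$, and it is $O(\lambda)$ everywhere. So the total potential is $\kappa\lambda$-admissible, and Propositions \ref{prop:upper} and \ref{prop:lower} apply on $\R^d$ with $\kappa\lambda$ in place of $\lambda$. Since $N\sim\lambda^d/(2^dd!)$, we obtain \eqref{eq:small} and \eqref{eq:large} as before.

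In the variable $x$, the perturbation is $(\kappa^2\lambda)^{-1}\tilde W(x/(\kappa\sqrt\lambda)-y_0)$. It is supported in $|x|\leq\sqrt\lambda$, and each of its derivatives is exponentially small in $\lambda$. Hence it tends to zero in the Schwartz space. The Baire argument is unchanged, since $\G_\lambda$ also depends continuously on the dilation factor. \qed

\subsection{Proof of Theorem \ref{thm:entire}}

\subsubsection*{Entire potentials}
On $\T^d$ let $P_j$ be the projection on the frequencies $j\leq|\xi|<j+1$. On $S^d$ let it be the projection on the spherical harmonics of degree $j$. In both cases $-\Delta\geq j^2$ on $\Ran P_j$. Expanding $V$ in its Fourier series, respectively its Taylor series, shows that for every $\tau>0$
\[
\|P_iVP_j\|\leq C_\tau e^{-2\tau|i-j|}.
\]
Fix $0<\eta<1$. Let $\psi$ be a normalized eigenfunction with eigenvalue at most $\lambda^2$, and put $y_j:=\|P_j\psi\|\leq1$. The eigenvalue equation gives
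\[
\eta\lambda^2y_j\leq C_\tau\sum_ie^{-2\tau|i-j|}y_i\qquad\text{for }j>(1+\eta)\lambda.
\]
For $L>0$ put $\varphi_j:=\tau\min\bigl((j-(1+\eta)\lambda)_+,L\bigr)$ and $Y:=\sup_je^{\varphi_j}y_j<\infty$. Then $Y\leq\max(1,C_\tau'Y/(\eta\lambda^2))$, with $C'_\tau$ independent of $L$. So $Y\leq1$ for large $\lambda$. Letting $L\to\infty$, we conclude that $\Pi':=\sum_{j\leq(1+2\eta)\lambda}P_j$ satisfies
\[
\|(1-\Pi')\Pi_\lambda\|=O(\sqrt Ne^{-\tau\eta\lambda})\qquad\text{for every }\tau>0.
\]

After adding a constant to $f$ we may assume that $0\leq f\leq a$. For a finite-dimensional space $F$ of functions, let $D(F)$ be the determinant of the form $\int e^{\lambda f}|u|^2$ relative to $\int|u|^2$ on $F$. Thus $\F_\lambda(f)=(\lambda N)^{-1}\log D(\Ran\Pi_\lambda)$.

Take $\tau>a/\eta$. For large $\lambda$ and $u\in\Ran\Pi_\lambda$ we then have $\|e^{\lambda f/2}(u-\Pi'u)\|\leq\|u\|/2$. Hence $\Pi'$ is injective on $\Ran\Pi_\lambda$, and $D(\Ran\Pi_\lambda)$ and $D(\Pi'\Ran\Pi_\lambda)$ differ by a factor at most $9^N$. Moreover, if $F$ has codimension $k$ in $\Ran\Pi'$, then by interlacing
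\[
D(F)\leq D(\Ran\Pi')\leq e^{a\lambda k}D(F).
\]
This applies, with $k=O(\eta N)$, both to $\Pi'\Ran\Pi_\lambda$ and to the occupied space for $V=0$. So the two values of $\F_\lambda(f)$ differ by $O(a\eta)+o(1)$, and $\eta$ is arbitrary.

On $S^d$ with $V=0$ the occupied space consists of all polynomials up to a given degree. In that case $\F_\lambda$ converges to a Gateaux differentiable functional on $C^0(S^d)$, by \cite{BB,Be14}. The same is therefore true, with the same limit, for entire $V$. The LDP follows from the G\"artner--Ellis theorem \cite[Cor.~4.6.14]{DZ}.

\subsubsection*{Analytic potentials}
In this part $c$ and $C$ depend only on $\tau$ and $d$. Let $Q$ be a large integer and put
\[
r:=e^{-Q^2},\qquad M:=6\tau+8+d,\qquad a:=4\sqrt{17M}\,Q.
\]
Fix a continuous function $f$ on $\T^d$ with $a1_{\{|x_1|<r\}}\leq f\leq a1_{\{|x_1|<2r\}}$.

First let $V=0$ and $L:=\lceil2a\lambda/Q^2\rceil$. For $|\xi|\leq\lambda$ and $|x_1|<2r$, the function $e^{i\xi_1x_1}$ differs from its Taylor polynomial of degree $L-1$ by at most
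\[
(2e\lambda r/L)^L\leq e^{-Q^2L/2}\leq e^{-a\lambda}.
\]
Hence, for large $\lambda$,
\[
\nu(1_{\{|x_1|<2r\}}\Pi_\lambda,e^{-a\lambda/2})\leq L(2\lambda+1)^{d-1}\leq C\lambda^d/Q.
\]
By Lemma \ref{lem:det} and the first part of the theorem, every real trigonometric polynomial $V_0$ satisfies
\begin{equation}\label{eq:small2}
\F_\lambda(f)<Ca/Q\qquad\text{for all large }\lambda.
\end{equation}

Now fix such a $V_0$ and $0<\eta<1$. For a large multiple $n$ of $Q$, apply Proposition \ref{prop:model} with $\delta=e^{-6\tau Qn}$ and $t=Q/n$. Then $\sigma\geq e^{-MQn}$, and $W=W_1+iW_2$ satisfies $\|W\|_\tau\leq ne^{-2\tau Qn}$. Apply Proposition \ref{prop:transfer} twice to the family
\[
1_{B_r}\exp\bigl(-t(-\Delta+zV_0+W_1+\zeta W_2)\bigr),
\]
first moving $\zeta$ from $i$ to $[0,1]$ and then $z$ from $0$ to $[1-\eta,1]$. The discs involved do not depend on $n$, and $t\to0$, so we may take $K=2$ for large $n$. We obtain a real potential $V=zV_0+W_1+\zeta W_2$ with $\|V-V_0\|_\tau\leq\eta\|V_0\|_\tau+o(1)$, for which
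\[
\nu\bigl(1_{B_r}e^{-tH},2^{-15}e^{-16MQn}\bigr)\geq\tfrac14(n/7)^d.
\]
Put $\lambda:=\sqrt{17M}\,n$, so that $t\lambda^2=17MQn=a\lambda/4$. Since $\|e^{-tH}\|\leq2$ and $\|(1-\Pi_\lambda)e^{-tH}\|\leq e^{-t\lambda^2}$, it follows for large $n$ that
\[
\nu(1_{B_r}\Pi_\lambda,e^{-a\lambda/4})\geq\tfrac14(n/7)^d.
\]
By Lemma \ref{lem:det}, this $V$ and this $\lambda$ satisfy
\begin{equation}\label{eq:large2}
\F_\lambda(f)>ca.
\end{equation}

Fix $Q>C/c$. Trigonometric polynomials are dense in $\mathcal A_\tau$, while $\eta$ is arbitrarily small and $\lambda$ is arbitrarily large. So the Baire argument above, applied to \eqref{eq:small2} and \eqref{eq:large2}, shows that $\F_\lambda(f)$ has no limit for generic $V\in\mathcal A_\tau$. \qed

\section{Outlook}\label{sec:outlook}

\subsection{The principal symbol}
Our proof uses that a perturbation introduced at one frequency does not spoil the upper bound at much higher frequencies. This is no longer clear when the perturbation belongs to the principal symbol. Accordingly, we do not settle the following case.

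\begin{problem}
Does the LDP hold for $-\Delta_g$, without a potential, for every smooth metric $g$? Does it hold for $-\hbar^2\Delta+V$ with a fixed smooth confining $V$, as $\hbar\to0$?
\end{problem}

\subsection{Random potentials}
The oscillation in Theorem \ref{thm:main} comes from the fact that a Baire generic potential is extremely well approximated by analytic ones along a sparse sequence of scales. A smooth Gaussian potential with regularly decaying Fourier coefficients has no such scales.

\begin{problem}
Does an LDP hold almost surely for such a potential? If so, can its rate functional be finite at a measure charging a hypersurface?
\end{problem}

The second question is closely related to whether the factor $(\log\log(1/r))^{-d}$ in \eqref{eq:main} can be replaced by a constant.

\end{document}
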